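\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp logarithmic Sobolev inequalities for Cauchy measures]{Sharp logarithmic Sobolev inequalities for generalised Cauchy measures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalised Cauchy measures; logarithmic Sobolev inequality; optimal constant; integrated curvature criterion.}

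\begin{abstract}
We prove the logarithmic Sobolev inequality for generalised Cauchy measures on $\R^n$, with weight $(1+|x|^2)(\kappa+\log(1+|x|^2))$ and the optimal constant $2/(2\beta-n)$, for all $n$ and all $\beta>n/2$. One can take $\kappa=1$ if and only if $n\geq2$. In dimension one, the inequality is equivalent to its linearisation, which identifies the best $\kappa$. In higher dimensions, the best $\kappa$ is exponentially small in $n/(2\beta-n)$, and we find the exact rate.
\end{abstract}
\maketitle

\section{Introduction}
We study the best constant in the weighted logarithmic Sobolev inequality for the generalised Cauchy measures
\[\mu_\beta(dx)=\frac{1}{Z_\beta}\,\omega(x)^{-\beta}\,dx,\qquad \omega(x)=1+|x|^2,\qquad Z_\beta=\frac{\pi^{n/2}\Gamma(\beta-n/2)}{\Gamma(\beta)},\]
where $x\in\R^n$ and $\beta>n/2$. After a dilation by $\sqrt{2\beta}$, they converge to the standard Gaussian measure as $\beta\to\infty$. For fixed $\beta$ their tails are polynomial, so the Gaussian functional inequalities survive only with a weight. For the Poincar\'e inequality the right weight is $\omega$. The problem goes back to \cite{BobLed}, and the best constant is now known for all $n$ and $\beta$ (see \cite{BJM}, \cite{HugP} and the references there).

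The logarithmic Sobolev inequality with weight $\Omega$ and constant $C$ reads
\[\Ent_{\mu_\beta}(f^2)\leq C\int_{\R^n}|\nabla f|^2\,\Omega\,d\mu_\beta,\qquad f\in\CC_c^\infty(\R^n),\]
where $\Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$. Bobkov and Ledoux \cite[Theorem 3.4]{BobLed} proved it with $\Omega=\omega^2$ and $C=1/(\beta-1)$, when $\beta\geq(n+1)/2$ and $\beta>1$. The correct growth of the weight is $\omega\log\omega$. It was obtained in all dimensions by Cattiaux, Guillin and Wu \cite{CGW}, without sharp constants. See also \cite{HZ} and, on the line, \cite{ZQL} and \cite{Saum}.\footnote{Theorem 2.3 of \cite{ZQL} asserts that the weight $\omega$ suffices for $n\geq6$. This is incompatible with Proposition \ref{prop:lower} below. Its proof uses $(\Delta f)^2\leq\|\Hess f\|_{HS}^2/n$, where the factor $n$ is on the wrong side.}

The closest work, and the most precise one that we know of, is Huguet's \cite{Hug}. He considers the weights $\omega(\kappa+\log\omega)$, shows that $C\geq2/(2\beta-n)$ for every $\kappa$, and proves three upper bounds. For $n=1$ he reaches $C=2/(2\beta-1)$ with $\kappa=2\beta/(2\beta-1)$, and asks whether $\kappa=1$ is possible. For $n\geq3$ and $\beta\leq n-1$ he obtains $C=4/(2\beta-n)$ with $\kappa=2(n-2)/(2\beta-n)$. For $n=2$ he obtains an explicit constant for a larger weight, of order $\omega\log^2\omega$.

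Our purpose is to reach the optimal constant for all $n$ and $\beta$, and then to find how small $\kappa$ can be. Write $\nu=2\beta-n$, and let $\kappa_*=\kappa_*(n,\beta)$ be the least $\kappa\geq0$ such that
\begin{equation}\label{eq:LS}\tag{$\mathrm{LS}_\kappa$}
\Ent_{\mu_\beta}(f^2)\leq\frac{2}{\nu}\int_{\R^n}|\nabla f|^2\,\omega\,(\kappa+\log\omega)\,d\mu_\beta,\qquad f\in\CC_c^\infty(\R^n).
\end{equation}
Our main result (Corollary \ref{cor:nd} and Theorem \ref{thm:2d}) is that, for all $n\geq2$ and all $\beta>n/2$,
\begin{equation}\label{eq:main}
\Ent_{\mu_\beta}(f^2)\leq\frac{2}{2\beta-n}\int_{\R^n}|\nabla f|^2\,\omega\left(\frac{2\beta-n}{2\beta-2}+\log\omega\right)d\mu_\beta.
\end{equation}
In particular $\kappa_*\leq1$. In the same range we prove (Theorem \ref{thm:kappa}) that
\begin{equation}\label{eq:kappand}
\exp\left(-\frac n\nu-C_0\sqrt{\frac n\nu}\right)\leq\kappa_*\leq\exp\left(2-\frac n\nu\right),
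\end{equation}
with a universal constant $C_0$. For $n=1$ we show (Theorem \ref{thm:1d}) that \eqref{eq:LS} is equivalent to the associated Poincar\'e inequality. This gives a variational formula for $\kappa_*$, and
\begin{equation}\label{eq:kappa1d}
\max\left\{1+\frac{3}{2(\nu+2)(\nu+5)},\ \frac1{3\nu}\right\}\leq\kappa_*\leq1+\frac{3}{\nu(\nu+3)}.
\end{equation}
The upper bound is always smaller than the value $1+1/\nu$ of \cite{Hug}. The lower bound answers Huguet's question negatively for every $\beta$. Thus the weight $\omega(1+\log\omega)$ is compatible with the optimal constant exactly when $n\geq2$.

The paper is organised as follows. Section \ref{Sec:tools} contains the lower bound on the constant and the one-dimensional curvature criterion. Section \ref{Sec:1d} treats the line, using an integrated form of that criterion. Section \ref{Sec:nd} proves \eqref{eq:main} for $n\geq3$, in a stronger form where the logarithm multiplies only the radial derivative. Section \ref{Sec:2d} completes the case $n=2$ by transport. Section \ref{Sec:small} proves \eqref{eq:kappand}.

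\section{Generalised Cauchy measures and curvature}\label{Sec:tools}
This section gathers what is common to the later proofs: the radial law of $\mu_\beta$, the lower bound on the constant, and the curvature of a weighted measure on an interval.

Throughout, we put
\[m=\frac n2,\qquad a=\frac\nu2,\qquad z=\frac{|x|^2}{\omega}=1-\frac1\omega,\qquad\Lambda=\kappa+\log\omega.\]
Thus $\beta=m+a$ and $z\leq\log\omega\leq\omega-1$. Under $\mu_\beta$, the direction $x/|x|$ is uniform and independent of $z$, and $z$ has the law $\mathrm{Beta}(m,a)$. Equivalently, $t=\log\omega$ has density
\begin{equation}\label{eq:radial}
p(t)=\frac{e^{-at}z^{m-1}}{B(m,a)},\qquad z=1-e^{-t},\quad t>0.
\end{equation}
With $\psi=\Gamma'/\Gamma$, we have for $\xi>0$
\begin{equation}\label{eq:D}
D(\xi):=\int\log\omega\,d\mu_{m+\xi}=-\frac{d}{d\xi}\log Z_{m+\xi}=\psi(m+\xi)-\psi(\xi).
\end{equation}

Call $f\in\CC^1(\R^n)$ \emph{admissible} if $|f|+|x||\nabla f|=O(|x|^q)$ at infinity for some $q<\nu/2$. The measure $\mu_\beta$ has moments of every order less than $\nu$. Hence an inequality with weight $\omega\Lambda$ extends from $\CC_c^\infty(\R^n)$ to admissible functions: multiply by a cut-off $\chi(x/R)$, mollify, and use dominated convergence. Applying \eqref{eq:LS} to $1+\varepsilon f$ and letting $\varepsilon\to0$ gives the Poincar\'e inequality
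\begin{equation}\label{eq:P}\tag{$\mathrm{P}_\kappa$}
\nu\Var_{\mu_\beta}(f)\leq\int|\nabla f|^2\,\omega\,(\kappa+\log\omega)\,d\mu_\beta,
\end{equation}
first for compactly supported $f$ and then for all admissible $f$.

The next statement is \cite[Proposition 2.2]{Hug} after a dilation. We include the proof, which uses the same test functions.

\begin{prop}[\cite{Hug}]\label{prop:lower}
Let $n\geq1$, $\beta>n/2$ and $\kappa\geq0$. The constant $C$ of a logarithmic Sobolev inequality for $\mu_\beta$ with weight $\omega(\kappa+\log\omega)$ is at least $2/\nu$.
\end{prop}

\begin{proof}
For $0<\xi<a$, let $f=(d\mu_{m+\xi}/d\mu_\beta)^{1/2}$. This function is admissible, and $\omega|\nabla f|^2=(a-\xi)^2zf^2$. Therefore
\[(a-\xi)D(\xi)+\log\frac{Z_\beta}{Z_{m+\xi}}\leq C(a-\xi)^2\bigl(\kappa+D(\xi)\bigr).\]
As $\xi\to0$, we have $D(\xi)\sim1/\xi$ and $\log Z_{m+\xi}\sim\log(1/\xi)$. So $a\leq Ca^2$.
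\end{proof}

We shall use curvature only in dimension one. Let $e^{-V(u)}du$ be a probability measure on an open interval and let $w>0$ be a weight, with $V$ and $w$ smooth. In the \emph{natural coordinate} $s$, defined by $ds=du/\sqrt w$, the quantity $w(\partial_uf)^2$ becomes $(\partial_sf)^2$, and the measure has density
\[J=e^{-U}=\sqrt w\,e^{-V}.\]
The \emph{curvature} is $K=\partial_s^2U$. Since $\partial_s=\sqrt w\,\partial_u$, it is given in the variable $u$ by
\begin{equation}\label{eq:K}
K=wV''+\frac12w'V'-\frac12w''+\frac{w'^2}{4w}.
\end{equation}

\begin{prop}[\cite{BE}]\label{prop:BE}
If $s$ ranges over $\R$ and $K\geq\rho>0$, then for all bounded $\CC^1$ functions $f$,
\[\Ent_{e^{-V}}(f^2)\leq\frac2\rho\int wf'^2e^{-V}\,du.\]
\end{prop}

We also use three classical facts, for which we refer to \cite{BGL}. The entropy for a product measure is at most the sum of the averaged entropies in each factor (tensorisation). The standard Gaussian measure satisfies the unweighted inequality with constant $2$ \cite{Gross}. For $n\geq2$, the uniform measure on $\mathbb S^{n-1}$ satisfies it with constant $2/(n-1)$ \cite{MW}.

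\section{One-dimensional case}\label{Sec:1d}
In this section we identify $\kappa_*$ for $n=1$. By \cite[Theorem 3.2]{Hug}, the bound $K\geq\nu$ for the weight $\omega\Lambda$ holds only if $\kappa\geq1+1/\nu$. So we must allow a lack of curvature near the origin.

We start from the integrated form of the Bakry--\'Emery criterion (see \cite{BE} and \cite[Section 5.7]{BGL}). Condition \eqref{eq:b} below is the one used by Chen and Wang \cite{CW} to bound the spectral gap, and it also appears in the intertwining approach of \cite{BJ}. We show that, with a symmetry and a sign condition, it yields the logarithmic Sobolev inequality with no loss.

In the next two statements, $J=e^{-U}$ is a smooth, positive, even probability density on $\R$ such that
\begin{equation}\label{eq:H}
\int_s^\infty(J')_+\leq\frac13J(s)\qquad\text{for all }s\geq0.
\end{equation}
This holds in particular if $J$ is non-increasing on $[0,\infty)$.

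\begin{lemma}\label{lem:crit}
Let $\rho>0$. Suppose that there is an odd, locally Lipschitz function $b$, non-negative on $[0,\infty)$, such that
\begin{equation}\label{eq:b}
U''+b'-U'b-b^2\geq\rho\qquad\text{almost everywhere.}
\end{equation}
Then $\Ent_J(f^2)\leq\frac2\rho\int f'^2J\,ds$ for all $f\in\CC_c^\infty(\R)$.
\end{lemma}

\begin{proof}
The function $h(s)=\exp(-\int_0^sb)$ is even and non-increasing on $[0,\infty)$. Define
\[c(s)=\frac{1}{h(s)^3J(s)}\int_s^\infty(-h')h^2J.\]
The integrand is odd, and it is integrable because \eqref{eq:H} makes $J$ bounded. Hence $c$ is even and non-negative, and
\begin{equation}\label{eq:c}
c'+b-U'c-3bc=0.
\end{equation}
For $0\leq s<R$, an integration by parts and \eqref{eq:H} give
\[3\int_s^R(-h')h^2J\leq h(s)^3J(s)+\int_s^Rh^3J'\leq\frac43h(s)^3J(s).\]
Therefore $0\leq c\leq4/9$.

Let $f$ be supported in $(-R,R)$ and let $\varepsilon>0$. In the rest of the proof, integrals and entropies refer to the normalised restriction of $J\,ds$ to $[-R,R]$. Let $F$ solve $\partial_\tau F=F''-U'F'$ on $[-R,R]$, with Neumann conditions and initial value $f^2+\varepsilon$. It is smooth, bounded below by $\varepsilon$, and converges uniformly to its mean. Put $g=(\log F)'$, which vanishes at $\pm R$, and $I(\tau)=\int Fg^2$. The usual integrations by parts have no boundary terms and give
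\[\frac{d}{d\tau}\Ent(F)=-I,\qquad\frac{dI}{d\tau}=-2\int F\,(g'^2+U''g^2).\]
Expanding the derivative and completing the square, we find
\begin{align*}
g'^2+U''g^2+\frac{\bigl(FJ(bg^2+cg^3)\bigr)'}{FJ}
={}&\Bigl(g'+bg+\frac32cg^2\Bigr)^2+(U''+b'-U'b-b^2)\,g^2\\
&+(c'+b-U'c-3bc)\,g^3+c\Bigl(1-\frac94c\Bigr)g^4.
\end{align*}
By \eqref{eq:b}, \eqref{eq:c} and the bounds on $c$, the right-hand side is at least $\rho g^2$. We multiply by $FJ$ and integrate over $[-R,R]$. The exact derivative contributes nothing, so $dI/d\tau\leq-2\rho I$. It follows that
\[\Ent(f^2+\varepsilon)=\int_0^\infty I(\tau)\,d\tau\leq\frac{I(0)}{2\rho}\leq\frac2\rho\int f'^2.\]
Finally let $\varepsilon\to0$ and $R\to\infty$.
\end{proof}

When the curvature crosses the level $\rho$ only once, the Poincar\'e inequality itself provides the function $b$.

\begin{prop}\label{prop:equiv}
Let $\rho>0$, and assume that $\{s\geq0:U''(s)\geq\rho\}$ is a half-line. If $\rho\Var_J(f)\leq\int f'^2J\,ds$ for all $f\in\CC^1(\R)$ with compactly supported derivative, then $\Ent_J(f^2)\leq\frac2\rho\int f'^2J\,ds$ for all $f\in\CC^\infty_c(\R)$.
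\end{prop}

\begin{proof}
If $U''(0)\geq\rho$, apply Lemma \ref{lem:crit} with $b=0$. Assume now that $U''(0)<\rho$. Let $\varphi$ be the solution of
\[\varphi''-U'\varphi'=-\rho\varphi,\qquad\varphi(0)=0,\quad\varphi'(0)=1.\]
It is odd. Suppose that $\varphi'$ has a first positive zero $s_0$. Let $\tilde\varphi$ be equal to $\varphi$ on $[-s_0,s_0]$ and extended by constants. Then $\tilde\varphi$ is $\CC^1$ and odd, and
\[\int\tilde\varphi'^2J=\rho\int_{-s_0}^{s_0}\varphi^2J<\rho\Var_J(\tilde\varphi),\]
which contradicts the assumption. Hence $h=\varphi'$ is positive on $\R$.

Differentiating the equation gives $(Jh')'=(U''-\rho)Jh$, with $h'(0)=0$. So $h'<0$ just to the right of $0$. Let $s_1\in(0,\infty]$ be the first positive zero of $h'$. Set $b=-h'/h$ on $(-s_1,s_1)$ and $b=0$ elsewhere. This function is odd, locally Lipschitz and non-negative on $[0,\infty)$. It satisfies \eqref{eq:b} with equality on $(-s_1,s_1)$. If $s_1$ is finite, then $(Jh')'(s_1)\geq0$, so $U''(s_1)\geq\rho$. Then $U''\geq\rho$ for $|s|\geq s_1$, and \eqref{eq:b} holds there too. Lemma \ref{lem:crit} applies.
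\end{proof}

We return to $\mu_\beta$, with $w=\omega\Lambda$ and $\kappa>0$. The natural coordinate $s=\int_0^xw^{-1/2}$ is an odd diffeomorphism of $\R$, and $J$ is proportional to $\sqrt\Lambda\,\omega^{-\nu/2}$. Hence
\[\partial_sU=\frac{x}{\sqrt\omega}\bigl(\nu\Lambda^{1/2}-\Lambda^{-1/2}\bigr),\qquad K=\frac{\nu\Lambda-1}{\omega}+z\Bigl(\nu+\frac1\Lambda\Bigr).\]
In agreement with \cite[Proposition 3.1]{Hug}, this can be written as
\begin{equation}\label{eq:K1}
\omega(K-\nu)=\nu(\Lambda-1)-1+\frac{\omega-1}{\Lambda}.
\end{equation}

\begin{theorem}\label{thm:1d}
Let $n=1$, $\beta>1/2$ and $\kappa\geq0$. Then \eqref{eq:LS} and \eqref{eq:P} are equivalent. Consequently
\[\kappa_*=\sup_f\frac{\nu\Var_{\mu_\beta}(f)-\int f'^2\omega\log\omega\,d\mu_\beta}{\int f'^2\omega\,d\mu_\beta},\]
where $f$ ranges over non-constant admissible functions. Moreover, $\kappa_*$ satisfies \eqref{eq:kappa1d}.
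\end{theorem}

\begin{proof}
\emph{Lower bounds.} Assume \eqref{eq:P}, and take first $f=x/\sqrt\omega$. We have $f'^2=\omega^{-3}$ and
\[\nu\Var_{\mu_\beta}(f)=\frac{\nu}{\nu+1}=\int\omega^{-1}\,d\mu_\beta.\]
Thus $\kappa\geq\int(\omega-\log\omega)\,d\mu_{\beta+2}$. Now
\[\omega-\log\omega=1+\sum_{k\geq2}\Bigl(1-\frac1k\Bigr)z^k\geq1+\frac{z^2}{2(1-z)},\]
and $z$ has the law $\mathrm{Beta}(1/2,a+2)$ under $\mu_{\beta+2}$. Therefore
\[\kappa\geq1+\frac{B(5/2,a+1)}{2B(1/2,a+2)}=1+\frac{3}{2(\nu+2)(\nu+5)}.\]

Take next the $\CC^1$ function $f=\sgn(x)(1-e^{-u})$, where $u=a\log\omega$. Then $\omega f'^2=\nu^2ze^{-2u}$. By \eqref{eq:radial}, inequality \eqref{eq:P} becomes
\[\int_0^\infty(1-e^{-u})^2e^{-u}z^{-1/2}\,du\leq\int_0^\infty(\nu\kappa+2u)e^{-3u}z^{1/2}\,du.\]
Since $z\leq1$, we get $1/3\leq\nu\kappa/3+2/9$, that is, $\nu\kappa\geq1/3$.

\emph{Equivalence.} We know that \eqref{eq:LS} implies \eqref{eq:P}. Assume \eqref{eq:P}, and let us check the hypotheses of Proposition \ref{prop:equiv} with $\rho=\nu$. The right-hand side of \eqref{eq:K1} increases to $+\infty$ with $\omega$, because the derivative of $(\omega-1)/\Lambda$ is $(\Lambda-z)/\Lambda^2>0$. So $\{s\geq0:K\geq\nu\}$ is a half-line.

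The density $J$ is proportional to $\sqrt y\,e^{-y}$, where $y=\nu\Lambda/2$ increases with $|s|$. By the previous step, $y\geq1/6$. The function $\sqrt y\,e^{-y}$ increases up to $y=1/2$ and then decreases. So the left-hand side of \eqref{eq:H} vanishes if $y(s)\geq1/2$, and equals $\max J-J(s)$ otherwise. In the second case,
\[\frac{\max J}{J(s)}\leq\sqrt3\,e^{-1/3}\leq\frac{3\sqrt3}{4}<\frac43.\]
Hence \eqref{eq:H} holds, and \eqref{eq:LS} follows. The formula for $\kappa_*$ is a restatement of \eqref{eq:P}.

\emph{Upper bound.} Let $\kappa=1+3/(\nu(\nu+3))$ and $\delta=\nu/(\nu+3)$, so that $\nu(\kappa-1)=1-\delta$. Here $\nu\kappa\geq1$, so $J$ is non-increasing on $[0,\infty)$. Take $b=\delta x/(\omega\sqrt w)$. Then
\[\partial_sb-b\,\partial_sU=\frac{\partial_s(Jb)}{J}=\delta\,\omega^\beta\,\partial_x\bigl(x\omega^{-\beta-1}\bigr)=\frac{\delta-\nu z}{\omega}.\]
Together with \eqref{eq:K1}, this gives
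\[\omega\bigl(K+\partial_sb-b\,\partial_sU-b^2-\nu\bigr)=\nu(\log\omega-z)+\frac{x^2}{\Lambda}\Bigl(1-\frac{\delta^2}{\omega^2}\Bigr)\geq0.\]
Lemma \ref{lem:crit} yields \eqref{eq:LS}.
\end{proof}

By \eqref{eq:kappa1d}, the excess $\kappa_*-1$ is comparable to $1/(\nu(\nu+3))$, up to universal factors. As $\beta\to\infty$, it is therefore of order $\beta^{-2}$, while the pointwise criterion gives $\beta^{-1}$. As $\beta\to1/2$, the blow-up of $\kappa$ at rate $1/(2\beta-1)$ found in \cite{Hug} cannot be avoided if the constant is to stay optimal.

\section{General case}\label{Sec:nd}
We now prove \eqref{eq:main} for $n\geq3$. As observed in \cite{Hug}, the curvature criterion on $\R^n$ with weight $\omega\Lambda$ cannot give the optimal constant. We follow instead Bobkov and Ledoux \cite{BobLed}. They write $\mu_\beta$ as the law of $G/\sqrt S$, where $G$ is a standard Gaussian vector and $S$ is an independent $\chi^2_\nu$ variable, and they tensorise. For $\sqrt S$ they use the unweighted inequality. This is wasteful for small $S$, and small values of $S$ produce the tails of $\mu_\beta$. Our new ingredient is the following replacement.

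\begin{lemma}\label{lem:gamma}
Let $\nu>0$ and $\alpha=\max(\nu,1)$. Let $S$ have density proportional to $S^{\nu/2-1}e^{-S/2}$ on $(0,\infty)$. For all bounded $g\in\CC^1((0,\infty))$,
\[\Ent\bigl(g(S)^2\bigr)\leq\frac8\nu\,\E\Bigl[S^2g'(S)^2\log\Bigl(1+\frac\alpha S\Bigr)\Bigr].\]
\end{lemma}

\begin{proof}
In the variable $u=\log S$, the potential is $V=(S-\nu u)/2$, up to a constant. Put
\[q=\frac{\alpha}{S+\alpha},\qquad\ell=\log\Bigl(1+\frac\alpha S\Bigr)=-\log(1-q),\qquad w=\frac{4\ell}{\nu}.\]
The natural coordinate ranges over $\R$, so by Proposition \ref{prop:BE} it suffices to show that $K\geq1$. We have $\partial_u\ell=-q$ and $\partial_u^2\ell=q(1-q)$. Formula \eqref{eq:K} gives
\[\nu K=2S\ell-q(S-\nu)-2q(1-q)+\frac{q^2}{\ell}.\]
Using $qS=\alpha(1-q)$ and $q+q^2/2\leq\ell\leq q/(1-q)$, we obtain
\begin{align*}
\nu(K-1)&\geq(1-q)\bigl[\alpha(2+q)-\alpha-\nu-2q+q\bigr]\\
&=(1-q)\bigl[\alpha-\nu+(\alpha-1)q\bigr]\geq0.\qedhere
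\end{align*}
\end{proof}

\begin{theorem}\label{thm:aniso}
Let $n\geq2$, $\beta>n/2$ and $\alpha=\max(2\beta-n,1)$. For all $f\in\CC_c^\infty(\R^n)$,
\begin{align*}
\Ent_{\mu_\beta}(f^2)\leq{}&\frac{1}{\beta-1}\int_{\R^n}|\nabla f|^2\,\omega\,d\mu_\beta\\
&+\frac{2}{2\beta-n}\int_{\R^n}\langle x,\nabla f\rangle^2\log\Bigl(1+\frac{\alpha\,\omega}{2\beta-2}\Bigr)d\mu_\beta.
\end{align*}
\end{theorem}

\begin{proof}
Let $X=G/\sqrt S$. The pair $(X,S)$ has density proportional to $S^{\beta-1}e^{-S\omega(x)/2}$. So $X$ has law $\mu_\beta$ and, given $X$, the variable $S$ has a gamma law with shape $\beta>1$ and rate $\omega(X)/2$. In particular,
\begin{equation}\label{eq:cond}
\E\bigl[S^{-1}\,\big|\,X\bigr]=\frac{\omega(X)}{2\beta-2}.
\end{equation}
The function $F(G,S)=f(G/\sqrt S)$ satisfies
\[|\nabla_GF|^2=\frac{|\nabla f(X)|^2}{S},\qquad S\,\partial_SF=-\frac12\langle X,\nabla f(X)\rangle.\]
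Tensorising Gross' inequality with Lemma \ref{lem:gamma}, we get
\[\Ent_{\mu_\beta}(f^2)\leq2\,\E\Bigl[\frac{|\nabla f(X)|^2}{S}\Bigr]+\frac2\nu\,\E\Bigl[\langle X,\nabla f(X)\rangle^2\log\Bigl(1+\frac\alpha S\Bigr)\Bigr].\]
It remains to condition on $X$ and to use \eqref{eq:cond}, together with Jensen's inequality for the logarithm.
\end{proof}

\begin{coro}\label{cor:nd}
Let $n\geq3$ and $\beta>n/2$. For all $f\in\CC_c^\infty(\R^n)$,
\[\Ent_{\mu_\beta}(f^2)\leq\frac{2}{2\beta-n}\int_{\R^n}|\nabla f|^2\,\omega\left(\frac{2\beta-n}{2\beta-2}+\log\omega\right)d\mu_\beta,\]
and the constant $2/(2\beta-n)$ is optimal.
\end{coro}

\begin{proof}
We have $2\beta-2=\nu+n-2\geq\alpha$, so the logarithm in Theorem \ref{thm:aniso} is at most $\log(1+\omega)$. Moreover $\langle x,\nabla f\rangle^2\leq(\omega-1)|\nabla f|^2$, and
\[(\omega-1)\log(1+\omega)\leq(\omega-1)\log\omega+\frac{\omega-1}{\omega}\leq\omega\log\omega.\]
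This proves the inequality. Optimality is Proposition \ref{prop:lower}.
\end{proof}

Compared with \cite[Theorem 4.3]{Hug}, the constant is halved, the restriction $\beta\leq n-1$ disappears, and $\kappa$ goes from a value at least $2$ to a value less than $1$. Dilating by $\sqrt{2\beta}$ and letting $\beta\to\infty$ gives back Gross' inequality with its sharp constant $2$. Theorem \ref{thm:aniso} also contains the inequality of \cite{BobLed} for $n\geq2$. Indeed, if $\nu\geq1$, the bound $\log(1+u)\leq u$ shows that its right-hand side is at most $\frac1{\beta-1}\int|\nabla f|^2\omega^2\,d\mu_\beta$.

\section{Two-dimensional case: a transport argument}\label{Sec:2d}
For $n=2$, the proof of Corollary \ref{cor:nd} works only when $\beta\geq3/2$. However, in the plane the radial map from the Gaussian measure to $\mu_\beta$ is explicit, and it covers every $\beta>1$.

\begin{theorem}\label{thm:2d}
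Let $n=2$ and $\beta>1$. For all $f\in\CC_c^\infty(\R^2)$,
\[\Ent_{\mu_\beta}(f^2)\leq\frac{1}{\beta-1}\int|\nabla f|^2\,\frac{\omega^2\log\omega}{\omega-1}\,d\mu_\beta\leq\frac{1}{\beta-1}\int|\nabla f|^2\,\omega(1+\log\omega)\,d\mu_\beta.\]
The constant $1/(\beta-1)$ is optimal for both weights.
\end{theorem}

\begin{proof}
By \eqref{eq:radial}, the variable $\nu\log\omega$ is exponential with mean $2$, and so is $|G|^2$ for a standard Gaussian vector $G$ in $\R^2$. Hence $\mu_\beta$ is the law of $T(G)$, where $T$ is the smooth map
\[T(y)=R(|y|)\frac{y}{|y|},\qquad R(s)=\bigl(e^{s^2/\nu}-1\bigr)^{1/2}.\]
The differential of $T$ is symmetric, with eigenvalues $R'(s)$ and $R(s)/s$ at $s=|y|$. In terms of $x=T(y)$,
\[R'(s)^2=\frac\omega\nu\cdot\frac{\log\omega}{z},\qquad\frac{R(s)^2}{s^2}=\frac\omega\nu\cdot\frac{z}{\log\omega}.\]
The first is the larger, since $z\leq\log\omega$. Gross' inequality for $f\circ T$ gives the first bound, because $2/\nu=1/(\beta-1)$. The second bound follows from
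\[\frac{\log\omega}{z}=\log\omega+\frac{\log\omega}{\omega-1}\leq\log\omega+1.\]
Optimality is again Proposition \ref{prop:lower}.
\end{proof}

This completes the proof of \eqref{eq:main}. In particular, the second logarithmic factor in \cite[Theorem 5.3]{Hug} is not needed.

\section{Small parameters: an isoperimetric argument}\label{Sec:small}
In this last section we prove \eqref{eq:kappand}, which improves on \eqref{eq:main} when $\nu$ is small compared with $n$. We assume that $n\geq2$, so that $m\geq1$, and we put
\[r=\frac n\nu=\frac ma.\]
We separate the radius from the direction, as is done for the spectral gap in \cite{BJM}. For the radius, we compare the isoperimetric profile with the Gaussian one. Where the curvature is at least $1$, this is the one-dimensional form of the comparison of Bakry and Ledoux \cite{BakLed}. Near the origin, we estimate the profile directly.

\begin{lemma}\label{lem:radial}
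Let $r\geq2$ and $\kappa=e^{2-r}$. Let $p$ be the density \eqref{eq:radial}, and let $w=2z\Lambda/a$, where $\Lambda=\kappa+t$. For all bounded $g\in\CC^1((0,\infty))$,
\[\Ent_p(g^2)\leq2\int_0^\infty wg'^2p\,dt.\]
\end{lemma}

\begin{proof}
Let $P$ and $\Phi$ be the distribution functions of $p$ and of a standard Gaussian variable $N$, and let $\II=\Phi'\circ\Phi^{-1}$. The map $P^{-1}\circ\Phi$ sends the Gaussian measure to $p$, and its derivative at the preimage of $t$ is $\II(P(t))/p(t)$. By Gross' inequality, it suffices to prove that
\begin{equation}\label{eq:profile}
J=\sqrt w\,p\geq\II(P).
\end{equation}
We shall use $\II''=-1/\II$ and
\begin{equation}\label{eq:I}
\II(v)^2\leq2v^2\log(1/v),\qquad0<v<1.
\end{equation}
To check \eqref{eq:I}, let $A$ be the upper tail event of $N$ with probability $v$, and let $M=\E[N|A]=\II(v)/v$. Jensen's inequality gives $e^{M^2}\leq\E[e^{MN}|A]\leq e^{M^2/2}/v$, which is \eqref{eq:I}.

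Put $\varepsilon=1/r\leq1/2$ and $z_0=a/(m+a)$.

\emph{The region $z\leq z_0$.} Here $(zp)'=(m-(m+a)z)p\geq m(1-\varepsilon)p$, so
\[P\leq\frac{zp}{m(1-\varepsilon)}.\]
We also have $P\geq(\varepsilon z)^m$. Indeed, if $a\geq1$, the ratio of the $\mathrm{Beta}(m,a)$ density to the $\mathrm{Beta}(m,1)$ density is non-increasing, so $P\geq z^m$. If $a\leq1$, then $(1-z)^{a-1}\geq1$ and $B(m,a)\leq B(1,a)=1/a$, so $P\geq\varepsilon z^m$. With \eqref{eq:I}, these two bounds give
\[\frac{\II(P)^2}{p^2}\leq\frac{2z}{a}\cdot\frac{\varepsilon z\log(1/(\varepsilon z))}{(1-\varepsilon)^2}.\]
We apply the inequality $y\log(1/y)\leq\lambda y+e^{-\lambda-1}$ with $y=\varepsilon z$ and $\lambda=(1-\varepsilon)^2/\varepsilon$. The last fraction is then at most
\[z+\frac{e^{1-\varepsilon}}{(1-\varepsilon)^2}\,e^{-r}\leq z+4\sqrt e\,e^{-r}\leq t+\kappa.\]
This proves \eqref{eq:profile} for $z\leq z_0$.

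\emph{The region $z\geq z_0$.} Write $\bar z=1-z$, $H=z\Lambda$ and $V=-\log p$. The derivatives in $t$ are
\[V'=a-(m-1)\frac{\bar z}{z},\quad V''=(m-1)\frac{\bar z}{z^2},\quad H'=z+\bar z\Lambda,\quad H''=\bar z(2-\Lambda).\]
Since $H'^2\geq4\bar zH$, formula \eqref{eq:K} gives
\begin{align*}
aK&=2HV''+H'V'-H''+\frac{H'^2}{2H}\\
&\geq(m-1)\frac{\bar z}{z}(\Lambda-z+z\Lambda)+a(z+\bar z\Lambda)+\bar z\Lambda.
\end{align*}
As $\Lambda\geq z\geq z_0$, we deduce that $a(K-1)\geq\bar z\bigl((m+a)\Lambda-a\bigr)\geq0$.

Now regard $J$ as a function of $v=P(t)\in[v_0,1)$, where $v_0$ corresponds to $z_0$. Since $dv=J\,ds$, we have $\partial_vJ=-\partial_sU$ and $\partial_v^2J=-K/J\leq-1/J$. The function $J-\II$ is non-negative at $v_0$ and tends to $0$ as $v\to1$. If it took a negative value, it would have a negative interior minimum. At that point $\partial_v^2(J-\II)\leq1/\II-1/J<0$, which is impossible. So \eqref{eq:profile} holds everywhere.
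\end{proof}

\begin{theorem}\label{thm:kappa}
There is a universal constant $C_0$ such that, for all $n\geq2$ and $\beta>n/2$, with $r=n/(2\beta-n)$,
\[e^{-r-C_0\sqrt r}\leq\kappa_*\leq\min\left\{\frac{2\beta-n}{2\beta-2},\ e^{2-r}\right\}.\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} The first term of the minimum comes from \eqref{eq:main}. It is at most $1$, so we may assume that $r\geq2$. Let $\kappa=e^{2-r}$, and split $\nabla f$ into its radial part $\nabla_{\mathrm{rad}}f$ and its tangential part $\nabla_{\mathrm{tan}}f$. We have $\omega|\nabla_{\mathrm{rad}}f|^2=4z(\partial_tf)^2$. Tensorising Lemma \ref{lem:radial} with the inequality on $\mathbb S^{n-1}$ gives
\[\Ent_{\mu_\beta}(f^2)\leq\int\Bigl(\frac2\nu\,\omega\Lambda\,|\nabla_{\mathrm{rad}}f|^2+\frac{2}{n-1}\,|x|^2\,|\nabla_{\mathrm{tan}}f|^2\Bigr)d\mu_\beta.\]
Since $\nu\leq n/2\leq n-1$ and $|x|^2\leq\omega\log\omega$, this implies \eqref{eq:LS}.

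\emph{Lower bound.} Assume \eqref{eq:LS} for some $\kappa\in(0,1]$, and put $L=\log(1/\kappa)$. We must show that $L\leq r+C_0\sqrt r$.

Suppose first that $r\leq1/8$, so that $\nu\geq16$. We apply \eqref{eq:P} to $f=x_1$. Since $\Var_{\mu_\beta}(x_1)=1/(\nu-2)$ and $\int\omega\,d\mu_\beta=(\nu+n-2)/(\nu-2)$, we get
\[\kappa\geq\frac{\nu}{\nu+n-2}-\int\log\omega\,d\mu_{\beta-1}\geq1-r-\frac{n}{\nu-4}\geq1-3r.\]
Hence $L\leq6r\leq6\sqrt r$.

For larger $r$, we use test functions concentrated at the scale $\sqrt\kappa$. Let $\eta\geq1/r$ and $\gamma=m(1+\eta)$, so that $\gamma\geq\beta$. Let $Q$ be the image of $\mu_\gamma$ under $x\mapsto\sqrt\kappa\,x$. The function $f=(dQ/d\mu_\beta)^{1/2}$ is bounded and admissible. With $Y=\log(1+|x|^2/\kappa)$, we have
\[\log f^2=\log\frac{Z_\beta}{Z_\gamma}+mL-\gamma Y+\beta\log\omega\geq mL-\gamma Y\]
and
\[|\nabla\log f|^2=|x|^2\Bigl(\frac{\gamma}{\kappa+|x|^2}-\frac\beta\omega\Bigr)^2\leq\frac{\gamma^2}{\kappa+|x|^2}.\]
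Moreover,
\[(\kappa+|x|^2)(1+\log\omega)-\omega\Lambda=(1-\kappa)(|x|^2-\log\omega)\geq0.\]
Inserting these three bounds in \eqref{eq:LS} and dividing by $m$, we obtain
\begin{equation}\label{eq:L}
L\leq(1+\eta)\,\E_QY+r(1+\eta)^2\bigl(1+\E_Q\log\omega\bigr).
\end{equation}
Since $\psi$ is concave and $m\geq1$, formula \eqref{eq:D} gives $D(\xi)\leq m(\psi(\xi+1)-\psi(\xi))=m/\xi$. Therefore
\[\E_QY=D(\eta m)\leq\frac1\eta,\qquad\log\E_Qe^{\eta Y/2}=\int_{\eta m-\eta/2}^{\eta m}D(\xi)\,d\xi\leq1.\]

If $1/8\leq r\leq1$, we take $\eta=8$. As $\log\omega\leq Y$, inequality \eqref{eq:L} bounds $L$ by a universal constant, which is enough.

If $r\geq1$, we take $\eta=1/\sqrt r$, and we may assume that $L\geq r$. For $0<\lambda\leq1$ and $u\geq0$ we have $\log(1+u)\leq u^\lambda/\lambda$. We use this with $\lambda=\eta/2$ and $u=|x|^2\leq e^{Y-L}$, and find that $\E_Q\log\omega\leq2e\sqrt r\,e^{-\sqrt r/2}$. Then \eqref{eq:L} gives
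\[L\leq\sqrt r+1+(\sqrt r+1)^2\bigl(1+2e\sqrt r\,e^{-\sqrt r/2}\bigr)\leq r+C_0\sqrt r.\qedhere\]
\end{proof}

Thus, uniformly in $n\geq2$, we have $\kappa_*\to1$ as $r\to0$, and $\log\kappa_*\sim-r$ as $r\to\infty$. In particular, in each dimension $n\geq2$, the value $\kappa=1$ is the smallest one that works for all $\beta$. As $\beta\to n/2$, the quantity $\kappa_*$ vanishes exponentially fast when $n\geq2$, whereas it blows up when $n=1$. We have not found a closed form for $\kappa_*$, and we do not claim that the error term $\sqrt r$ is sharp.

\end{document}
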